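\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sk}{Sk}
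\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\holim}{holim}

\title{Non-Abelian Differential Cohomology as the Homotopy Theory of Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalbi recovered the Cheeger--Simons characters of a manifold as one cohomology group of a skeletal refinement of that manifold. He proposed refining the space, with the coefficients left alone, as a route to non-abelian differential cohomology. We carry this out in all dimensions and with no fake-flatness condition.

To every smooth stack $X$ we attach smooth skeleta $\Sk_kX$, the homotopy quotients of its plots of dimension at most $k$ by reparametrizations. We prove that the skeletal filtration is the Hodge filtration: for every abelian Lie group $A$ and in every degree,
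\[
H^n_\infty(\Sk_kX,A)\;\cong\;H^n_\infty\big(X,\;A\to\Omega^1\otimes\mathfrak a\to\dots\to\Omega^k\otimes\mathfrak a\big).
\]
For Scalbi's presheaves this statement fails in degree $k+1$, which is where the $k$-invariants of a non-abelian theory live. We deduce that string connections, the generalized theories of Hopkins--Singer, and the non-abelian theories of Fiorenza--Sati--Schreiber for simply connected spaces are all obtained by trivializing classes on skeleta of increasing dimension. No differential form enters their definition. The proof also gives a de Rham theorem valid for every diffeological space.
\end{abstract}

\noindent\textbf{Keywords:} differential cohomology, local homotopy theory, diffeological spaces, higher gauge theory, parallel transport.

\section{Introduction}

On a cell complex, a cohomology class of degree $k+1$ dies on the $k$-skeleton, and choosing a way for it to die amounts to choosing a cocycle. A smooth manifold has no preferred cells. It does have preferred cocycles, the closed forms, and a preferred supply of $k$-dimensional pieces, its plots of dimension at most $k$. Every $(k+1)$-form vanishes on every one of these pieces. One may therefore hope that connections and their curvatures arise simply by restricting homotopy-theoretic data to smooth skeleta.

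Scalbi \cite{Sca} proved a first theorem of this kind. From Kihara's skeletal diffeologies he built, for each manifold $M$, a simplicial presheaf $\M_k$ with
\begin{equation}\label{eq:scalbi}
H^k_\infty(\M_k,U(1))\cong\hat H^{k+1}(M;\Z).
\end{equation}
Only the space is refined here, and the coefficient is the plain Lie group $U(1)$. His stated aim was to reach non-abelian differential cohomology in the same way. A non-abelian theory is assembled from layers by $k$-invariants, and this raises three difficulties.
\begin{enumerate}[label=(\arabic*)]
\item The $k$-invariant of a layer with $k$-form potentials has degree $k+1$, one above the range of \eqref{eq:scalbi}.
\item It lives on the moduli stack of the lower layers, which is not a manifold.
\item No single refinement serves all layers. One that produces the curving of a gerbe forces line bundles to be flat (Remark \ref{rem:nogo}).
\end{enumerate}

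In this paper we overcome all three. For a simplicial presheaf $X$ on Cartesian spaces, let $\Sk_kX$ be the homotopy quotient of the spaces of plots $\R^d\to X$, $d\le k$, by all smooth maps between their domains. Both the plots and the reparametrizations may vary in smooth families. For an abelian Lie group $A$ with Lie algebra $\mathfrak a$, write $\Del^kA$ for the Deligne complex $A\to\Omega^1\otimes\mathfrak a\to\dots\to\Omega^k\otimes\mathfrak a$. Our first main result holds in all degrees and for all $X$.

\begin{theorem*}[Theorem \ref{thm:main}]
For all $k,n\ge0$, integration over simplices induces a natural weak equivalence
\[
\Map\big(X,K(\Del^kA,n)\big)\simeq\Map\big(\Sk_kX,K(A,n)\big).
\]
\end{theorem*}

For $A=\R$ it says that restriction to the $k$-skeleton is the quotient of the de Rham complex by forms of degree above $k$. The change of definition is necessary: Proposition \ref{prop:entropy} shows that $H^2_\infty(\M_1,U(1))\ne0$ already when $M$ is the real line.

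Given a stack $\cF$ of fields and a class $\kappa\in H^{k+1}_\infty(\Sk_k\cF,A)$, let $\cF[\kappa]$ be the stack whose fields on $M$ are a field of $\cF$ together with a trivialization of $\kappa$ on $\Sk_kM$. Our second main result says that iterating this operation yields non-abelian differential cohomology.

\begin{theorem*}[Theorems \ref{thm:ext} and \ref{thm:tower}]
The stacks $\cF[\kappa]$ are exactly the principal bundles over $\cF$ whose structure group is the stack of $A$-valued $k$-form connections.

Let $G$ be a compact connected Lie group, and let $Z\to BG$ be a finite tower of principal fibrations with fibres $K(\pi,n)$, where $\pi$ is cyclic and $n\ge2$. Starting from $M\mapsto\Map(\Sk_1M,\bB G)$, the $k$-invariants of $Z$ determine a tower of such extensions, whose classes $\kappa$ involve no choices. Its top stage is the differential $Z$-cohomology of Fiorenza--Sati--Schreiber, coupled to an arbitrary $G$-connection.
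\end{theorem*}

For example, a string connection on $M$ is a map $\Sk_1M\to\bB\mathrm{Spin}$ together with a trivialization of $\frac12p_1$ on $\Sk_2M$. The curvature of the spin connection is unconstrained.

The proof of the first theorem has two parts. The cohomology of the spaces of simplices, which are infinite-dimensional, is acted on by compactly supported distributions on the finite-dimensional spaces of affine maps between simplices. Among these distributions we find a chain map $e$ that is homotopic to the identity. We then show that $e$, in simplicial degree $n$, factors through $n$-forms on the domain of a plot. It therefore kills everything above degree $k$, and it also kills whatever higher sheaf cohomology the spaces of simplices may have.

\subsection{Motivation}

The description of connections as smooth representations of a refined fundamental group goes back to Barrett \cite{Bar} and Caetano--Picken \cite{CP}. It was extended to abelian gerbes by Gajer \cite{Gaj} and Mackaay--Picken \cite{MP}. Non-abelian transport was constructed along surfaces by Schreiber--Waldorf \cite{SW2}, along volumes by Faria Martins--Picken \cite{FP}, and for crossed complexes by Kapranov \cite{Kap}. These non-abelian constructions require the fake curvature to vanish, as does the infinitesimal theory of Bunk--M\"uller--Nuiten--Szabo \cite{BMNS}.

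That requirement is severe. Gastel \cite{Gas} showed that fake-flat $2$- and $3$-connections are locally gauge equivalent to abelian ones. The fields of interest in string theory are not of this kind: a string connection contains an arbitrary spin connection, and the $C$-field obeys a nonlinear Bianchi identity. Such fields are defined by writing down differential form data, either adjustments \cite{RSW,Wal2} or Sullivan models \cite{FSS,SS}. Kim--Saemann \cite{KS} constructed a local parallel transport for adjusted connections. Stolz--Teichner \cite{ST} and Waldorf \cite{Wal1} described string connections as trivializations of Chern--Simons theory, and this is the model for our stacks $\cF[\kappa]$. We know of no earlier description by refinement of the space that covers such fields in all dimensions.

Several ingredients are borrowed. We take fibrewise reparametrizations of smooth families from geometric field theory \cite{GP}. The Van Est map and its right inverse by integration are classical \cite{LM}, and the former is also used in \cite{Sca}. Recovering forms from functionals on chains appears in synthetic differential geometry \cite{FL}. The computation of natural forms in the appendix follows \cite{FH,NS}. What is new in the method is the action of the Van Est projector on derived cohomology.

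\subsection{Outline}

Section \ref{sec:local} collects the facts we need about simplicial presheaves. Section \ref{sec:hodge} introduces smooth skeleta and proves the comparison with Deligne cohomology. It also treats diffeological spaces and generalized cohomology, and gives the counterexample for $\M_1$. Section \ref{sec:nonab} contains the non-abelian results. We close with an outlook and an appendix on natural forms.

\section{Local Homotopy Theory}\label{sec:local}

\subsection{The Cohomology of a Simplicial Presheaf}

Let $\Cart$ be the site of the spaces $\R^n$, with smooth maps and good open covers; see \cite[Chapter 4]{Sca} for background. A \textbf{stack} is a simplicial presheaf satisfying \v Cech descent. We write $\Map$ for the derived mapping space of the \v Cech-local model structure. All fibres and fibre products are homotopy fibres and homotopy fibre products. Every simplicial presheaf $X$ is an objectwise homotopy colimit of representables \cite{Dug}, and for a stack $Y$ we have $\Map(X,Y)\simeq\holim_{W\to X}Y(W)$.

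For $V\in\Cart$, let $D(V,X)$ be the presheaf $U\mapsto X(U\times V)$. We write $\cO$ for the sheaf of smooth real functions and put $U(1)=\R/\Z$. We identify the affine simplex $\A^n$ with $\R^n$, with vertices $0,\epsilon_1,\dots,\epsilon_n$, and write $|\Delta^n|$ for their convex hull.

\begin{definition}
Let $A$ be a finite-dimensional abelian Lie group, with any number of components. Its $k$th \textbf{Deligne complex} is
\[
\Del^kA=\big[A\xrightarrow{d\log}\Omega^1\otimes\mathfrak a\xrightarrow{d}\cdots\xrightarrow{d}\Omega^k\otimes\mathfrak a\big],
\]
with the sheaf of smooth $A$-valued functions in degree $0$.
\end{definition}

These sheaves have no higher cohomology on Cartesian spaces. For a bounded complex $C$ of sheaves with this property, the Dold--Kan object $K(C,n)$ is a stack. The group $H^n_\infty(X,C)=\pi_0\Map(X,K(C,n))$ is then the cohomology of the complex
\[
R\Gamma(X,C)=\holim_{W\to X}C(W).
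\]
We use the Bousfield--Kan model of this complex. It is functorial in $X$ and $C$, and it receives a natural map from the total complex of $\Hom(X_\bullet,C)$. We write $B^k_\nabla A=K(\Del^kA,k)$ for the stack of $A$-valued \textbf{$k$-form connections}.

Two formal properties will be used repeatedly.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For a simplicial object $X_\bullet$ with diagonal $|X|$ there is a natural spectral sequence $E_1^{p,q}=H^q_\infty(X_p,C)\Rightarrow H^{p+q}_\infty(|X|,C)$.
\item\label{C2} For $P\in\Cart$ put $C^P(U)=C(U\times P)$. By adjunction,
\[
H^q_\infty(P\times Y,C)\cong H^q_\infty(Y,C^P),
\]
naturally in $P$, $Y$ and $C$. Restriction to plots of the form $P\times U$ realizes this isomorphism by a map of complexes that is natural in $Y$.
\end{enumerate}
For discrete $A$ we have $A^P=A$. Hence cohomology with discrete coefficients is invariant under homotopies $\R\times Y\to Y'$.

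\subsection{Shapes and Differential Forms}

The \textbf{shape} of a stack $\cF$ is the space $\Pi\cF=|\cF(\A^\bullet)|$. We regard spaces as constant stacks, and $\Pi$ is left adjoint to this inclusion. So $H^*_\infty(\cF,\pi)=H^*(\Pi\cF;\pi)$ for discrete $\pi$. The \textbf{forms} on $\cF$ are the maps $\cF\to\Omega^q$. They make up a commutative differential graded algebra $\Omega^*(\cF)$. Restricting forms to simplices gives the de Rham map $H^*(\Omega^*(\cF))\to H^*(\Pi\cF;\R)$. We use the following known facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Principal bundles with structure group $\mathcal G$ are classified by maps to the delooping of $\mathcal G$ \cite{NSS}. The functor $\Pi$ preserves homotopy colimits and finite products. It therefore takes principal bundles to principal fibrations and preserves their pullbacks \cite{Bun}.
\item\label{S2} We have $\Pi\Omega^n\simeq\pt$, $\Pi\Omega^n_\cl\simeq K(\R^\delta,n)$ and $\Pi B^n_\nabla U(1)\simeq K(\Z,n+1)$, where $\delta$ denotes the discrete group. The curvature induces an equivalence \cite{BNV}
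\[
B^n_\nabla U(1)\simeq\Pi B^n_\nabla U(1)\times_{\Pi\Omega^{n+1}_\cl}\Omega^{n+1}_\cl .
\]
\item\label{S3} Let $G$ be compact and connected, and let $\bB_\nabla G$ be the stack of $G$-bundles with connection. Then $\Pi\bB_\nabla G\simeq BG$ \cite{BNV}, and $\Omega^*(\bB_\nabla G)$ is the polynomial algebra of Chern--Weil forms \cite{FH}. The de Rham map is thus the Chern--Weil isomorphism.
\end{enumerate}
By \ref{S2} there is an exact sequence
\begin{equation}\label{eq:MV}
H^n(\Pi\cF;\R)\to H^n_\infty(\cF,\Del^nU(1))\to H^{n+1}(\Pi\cF;\Z)\oplus\Omega^{n+1}_\cl(\cF)\to H^{n+1}(\Pi\cF;\R).
\end{equation}
The first map sends the class of a closed $n$-form to the image of that form under the inclusion $\iota\colon\Omega^n\to B^n_\nabla U(1)$.

\section{Smooth Skeleta and the Hodge Filtration}\label{sec:hodge}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
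Let $X$ be a simplicial presheaf on $\Cart$, let $A$ be an abelian Lie group, and let $k,n\ge0$. Integration over simplices induces a weak equivalence
\[
\Map\big(X,K(\Del^kA,n)\big)\simeq\Map\big(\Sk_kX,K(A,n)\big).
\]
It is natural in $X$ and $A$, and compatible with the maps $\Del^{k+1}A\to\Del^kA$ and $\Sk_kX\to\Sk_{k+1}X$.
\end{theorem}

\begin{remark}
For a manifold $M$, $A=U(1)$ and $n=k$, this gives $H^k_\infty(\Sk_kM,U(1))\cong\hat H^{k+1}(M;\Z)$, in agreement with \eqref{eq:scalbi}.
\end{remark}

\subsection{Smooth Skeleta}

\begin{definition}
For $U\in\Cart$, let $\mathcal C_k(U)$ be the category with objects $\R^0,\dots,\R^k$ in which a morphism $V\to V'$ is a smooth map $U\times V\to V'$. Morphisms are composed fibrewise over $U$. The \textbf{smooth $k$-skeleton} of $X$ is the simplicial presheaf
\[
\Sk_kX(U)=\operatorname*{hocolim}_{V\in\mathcal C_k(U)^{\mathrm{op}}}X(U\times V).
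\]
Explicitly, it is the diagonal of
\[
[p]\longmapsto\coprod_{V_0,\dots,V_p}D(V_0,V_1)\times\dots\times D(V_{p-1},V_p)\times D(V_p,X),\qquad\dim V_i\le k.
\]
\end{definition}

Thus $\Sk_0X=X$. For a manifold $M$, the space $\Sk_kM(U)$ is the nerve of the category of $U$-families of plots of dimension at most $k$. The functor $\Sk_k$ preserves objectwise weak equivalences and objectwise homotopy colimits. For every stack $Y$ we therefore have
\begin{equation}\label{eq:reduce}
\Map(\Sk_kX,Y)\simeq\holim_{W\to X}\Map(\Sk_kW,Y).
\end{equation}
This reduces our questions to Cartesian spaces $W$, provided that every construction is natural in $W$.

For $W\in\Cart$ we use a model built from simplices. Put
\[
B_{n,p}=\coprod_{V_0,\dots,V_p}D(\A^n,V_0)\times D(V_0,V_1)\times\dots\times D(V_p,W),\qquad T_n=B_{n,\bullet}.
\]
One may think of $T_n$ as the space of $n$-simplices of $W$ equipped with a factorization through dimension at most $k$.

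\begin{lemma}\label{lem:model}
\begin{enumerate}[label=(\arabic*)]
\item Forgetting the first factor gives an objectwise weak equivalence $|T_\bullet|\to\Sk_kW$.
\item For $n\le k$, composition gives an objectwise weak equivalence $T_n\to D(\A^n,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the simplicial ring $C^\infty(U\times\A^\bullet)$, the coordinate on $\A^1$ joins $0$ to $1$. Its homotopy groups are modules over $\pi_0=0$, so it is contractible. Hence $D(\A^\bullet,V_0)(U)$ is contractible, which gives (1).

The fibre of the map in (2) over $\sigma$ is the nerve of the category of factorizations of $\sigma$. If $n\le k$, this category has the initial object $\sigma=\sigma\circ\id$.
\end{proof}

\subsection{Distributions Acting on Cohomology}

In this subsection and the next, $H^q(Y)$ means $H^q_\infty(Y,\cO)$. The presheaves $D(V,W)$ are infinite-dimensional, and we do not assume that their higher cohomology vanishes.

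For $P\in\Cart$, let $\cE'(P)$ be the space of compactly supported distributions. Each $\mu\in\cE'(P)$ defines a morphism of sheaves $\cO^P\to\cO$. Given a family of maps $a\colon P\times Y\to Y'$, we define
\[
a^*_\mu\colon H^q(Y')\xrightarrow{a^*}H^q(P\times Y)\cong H^q_\infty(Y,\cO^P)\xrightarrow{\mu}H^q(Y).
\]
The naturality in \ref{C2} and Fubini's theorem for distributions give three rules.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The map $a^*_\mu$ is linear in $\mu$. For the Dirac mass at $p$ it is pullback along $a(p,-)$.
\item\label{D2} For $g\colon P'\to P$ and $\mu'\in\cE'(P')$, we have $(a\circ(g\times\id))^*_{\mu'}=a^*_{g_*\mu'}$.
\item\label{D3} For $a'\colon P'\times Y'\to Y''$, we have $a^*_\mu\circ(a')^*_{\mu'}=(a'\circ(\id\times a))^*_{\mu'\otimes\mu}$.
\end{enumerate}

Let $\Aff(m,n)=(\R^n)^{m+1}$ be the space of affine maps $\A^m\to\A^n$.

\begin{definition}
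The linear category $\cE$ has objects $0,1,2,\dots$ and morphism spaces $\cE(m,n)=\cE'(\Aff(m,n))$, composed by convolution. An \textbf{$\cE$-module} is a covariant linear functor from $\cE$ to vector spaces. Let $b_n\in\cE(n-1,n)$ be the alternating sum of the Dirac masses at the coface maps. These make every $\cE$-module into a cochain complex.
\end{definition}

\begin{example}\label{ex:modules}
Suppose that simplicial presheaves $Y_n$ carry an associative and unital action $\Aff(m,n)\times Y_n\to Y_m$. By \ref{D1}--\ref{D3}, $n\mapsto H^q(Y_n)$ is an $\cE$-module, and its differential is the usual cosimplicial one. This applies to $T_n$, to $B_{n,p}$ for fixed $p$, and to $D(\A^n,X)$.

It also applies to the space $V^{n+1}$ of affine simplices in $V\in\Cart$, and gives the module $F_V(n)=C^\infty(V^{n+1})$. For $\mu\in\cE(m,n)$ and $c\in F_{\R^n}(m)$ we have $(\mu c)(\id)=\mu(c)$. So a morphism of $\cE$ is determined by its action on the modules $F_V$.
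\end{example}

\subsection{The Van Est Projector}

Let $\theta\in\cE'(\R^n)$ be the distribution $\partial_{t_1}\cdots\partial_{t_n}|_{t=0}$. The \textbf{Van Est map} $\VE\colon F_V(n)\to\Omega^n(V)$ is
\[
\VE(c)_x(v_1,\dots,v_n)=\sum_{s\in S_n}\sgn(s)\,\theta\big[c(x,\,x+t_1v_{s(1)},\dots,x+t_nv_{s(n)})\big].
\]
It is continuous, natural for affine maps, and sends $f_0\otimes\dots\otimes f_n$ to $f_0\,df_1\wedge\dots\wedge df_n$. Such products span a dense subspace, so $\VE$ is a cochain map.

Integration over affine simplices is a cochain map $I\colon\Omega^*(V)\to F_V$, by Stokes' theorem. We have
\[
I\omega(x,x+t_1v_1,\dots,x+t_nv_n)=t_1\cdots t_n\int_{|\Delta^n|}\omega_{x+\sum y_it_iv_i}(v_1,\dots,v_n)\,dy,
\]
and $|\Delta^n|$ has volume $1/n!$. Hence $\VE\circ I=\id$.

\begin{definition}
The \textbf{Van Est projector} $e_n\in\cE(n,n)$ is the distribution $c\mapsto\int_{|\Delta^n|}\VE(c)$ on $\Aff(n,n)$.
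\end{definition}

\begin{lemma}\label{lem:homotopy}
We have $e_nb_n=b_ne_{n-1}$, and there are $h_n\in\cE(n+1,n)$ with
\[
1-e_n=h_nb_{n+1}+b_nh_{n-1}.
\]
Consequently $e$ induces the identity on the cohomology of every $\cE$-module.
\end{lemma}

\begin{proof}
By affine naturality, $e_n$ acts on $F_V$ as $I\circ\VE$. This is a cochain map, so the first identity follows from Example \ref{ex:modules}.

The homotopy is built by the method of acyclic models. The complex $\cE(\bullet,n)=\cE'((\R^n)^{\bullet+1})$, with differential $\mu\mapsto\mu b$, is exact in positive degrees. A contraction is given by pushforward along $(x_0,\dots,x_m)\mapsto(0,x_0,\dots,x_m)$. Since $e_0=1$, we take $h_{-1}=h_0=0$. For $n\ge1$ we have inductively
\[
(1-e_n-b_nh_{n-1})\,b_n=b_n(1-e_{n-1}-h_{n-1}b_n)=b_nb_{n-1}h_{n-2}=0.
\]
By exactness, $1-e_n-b_nh_{n-1}=h_nb_{n+1}$ for some $h_n$.
\end{proof}

The next lemma is the key step. It shows that $e_n$ sees nothing but $n$-forms, even on non-affine simplices and on higher cohomology.

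\begin{lemma}\label{lem:factor}
Let $V\in\Cart$ and let $Y$ be a presheaf of sets. Let affine maps act on $D(\A^n,V)\times Y$ through the first factor. Then the endomorphism $e_n$ of $H^q(D(\A^n,V)\times Y)$ factors through $H^q_\infty(Y,\cO^V\otimes\Lambda^nV^*)$. In particular:
\begin{enumerate}[label=(\arabic*)]
\item it is zero if $n>\dim V$;
\item it is zero if $Y=\pt$ and $q>0$;
\item if $Y=\pt$ and $q=0$, then $(e_nc)(\sigma)=\int_{|\Delta^n|}\sigma^*J(c)$, where $J(c)\in\Omega^n(V)$ is $\VE$ of the restriction of $c$ to affine simplices.
\end{enumerate}
\end{lemma}

\begin{proof}
All maps below are the identity on $Y$, which we omit from the notation. Let $\lambda$ be Lebesgue measure on $|\Delta^n|$. For $s\in S_n$ define
\[
a^s\colon\R^n\times\R^n\times D(\A^n,V)\to D(\A^n,V),\qquad a^s(x,t,\sigma)(y)=\sigma\Big(x+\sum_it_iy_i\epsilon_{s(i)}\Big).
\]
By the definition of $e_n$ and rules \ref{D1} and \ref{D2},
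\[
e_n=\sum_s\sgn(s)\,(a^s)^*_{\lambda\otimes\theta}.
\]

We first replace $a^s$ by a family with values in a finite-dimensional space. Taylor's formula with integral remainder, applied in each $t_i$ in turn, gives
\[
a^s=\tilde a^s+\sum_it_i^2\rho_i,\qquad\tilde a^s(x,t,\sigma)(y)=\sum_{S\subset\{1,\dots,n\}}t^Sy^S\,\partial_{s(S)}\sigma(x).
\]
Here $t^S=\prod_{i\in S}t_i$, and $\partial_S$ is the corresponding mixed derivative. The $\rho_i$ are maps of presheaves with the same source and target as $a^s$.

Consider the larger family $\tilde a^s+\sum_iw_i\rho_i$, with an additional parameter $w\in\R^n$. It restricts to $a^s$ along $t\mapsto(t,t_1^2,\dots,t_n^2)$, and to $\tilde a^s$ along $t\mapsto(t,0)$. These two maps push $\theta$ forward to the same distribution, because $\theta$ annihilates the ideal $(t_1^2,\dots,t_n^2)$. By \ref{D2},
\[
(a^s)^*_{\lambda\otimes\theta}=(\tilde a^s)^*_{\lambda\otimes\theta}.
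\]

Let $Q$ be the Cartesian space of tuples $z=(z_S)$ of vectors in $V$, indexed by the subsets $S\subset\{1,\dots,n\}$. Define
\[
\mathrm{jet}(x,\sigma)_S=\partial_S\sigma(x),\qquad m^s(t,z)_S=t^Sz_{s(S)},\qquad\mathrm{pol}(z)(y)=\sum_Sy^Sz_S.
\]
Then $\tilde a^s(x,t,\sigma)=\mathrm{pol}(m^s(t,\mathrm{jet}(x,\sigma)))$. By \ref{D3},
\begin{equation}\label{eq:factor}
e_n=\mathrm{jet}^*_\lambda\circ\Theta\circ\mathrm{pol}^*,\qquad\Theta=\sum_s\sgn(s)\,(m^s)^*_\theta .
\end{equation}
By \ref{C2}, the operator $\Theta$ on $H^q(Q\times Y)\cong H^q_\infty(Y,\cO^Q)$ is induced by the endomorphism of the sheaf $\cO^Q$ given by
\[
g\longmapsto\Big(z\mapsto\sum_s\sgn(s)\,\theta\big[g(m^s(t,z))\big]\Big).
\]

It remains to compute this endomorphism. By the chain rule, $\theta[g(m^s(t,z))]$ is a sum over the partitions $\{S_1,\dots,S_l\}$ of $\{1,\dots,n\}$. The term of a partition is the $l$th derivative of $g$ at $(z_\emptyset,0,\dots,0)$, evaluated on the vectors $z_{s(S_r)}$ placed in the slots $S_r$. Suppose that a block contains two indices $i\ne i'$. Then the term is unchanged when $s$ is replaced by $s\circ(i\,i')$, so it cancels in the signed sum. Only the partition into singletons remains, and it gives
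\[
(\Theta g)(z)=\VE(g|_{\mathrm{aff}})_{z_\emptyset}(z_{\{1\}},\dots,z_{\{n\}}).
\]
Here $g|_{\mathrm{aff}}$ is the restriction to the tuples with $z_S=0$ for $|S|\ge2$, which are the affine simplices. So the endomorphism factors through the sheaf $\cO^V\otimes\Lambda^nV^*$ of families of $n$-forms on $V$.

Assertions (1) and (2) follow at once, and (3) is formula \eqref{eq:factor} written out.
\end{proof}

\subsection{Proof of the Comparison Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W\in\Cart$. A point of $B_{n,0}$ is a pair $\A^n\xrightarrow{\phi}V\xrightarrow{f}W$. Define
\[
I\colon(\Del^kA)^n(W)\to\Hom(B_{n,0},A)
\]
by evaluation at the point $f\phi$ for $n=0$, and by $I\omega=\exp\int_{|\Delta^n|}(f\phi)^*\omega$ for $n\ge1$. These functions depend only on $f\phi$, so they are cocycles in the direction $p$. Forms of degree $k+1$ vanish on $V$. By Stokes' theorem we therefore obtain a cochain map
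\begin{equation}\label{eq:I}
I\colon\Del^kA(W)\longrightarrow R\Gamma(|T_\bullet|,A)\xleftarrow{\ \simeq\ }R\Gamma(\Sk_kW,A).
\end{equation}
It is natural in $W$ and $A$ and compatible with $k$. By \eqref{eq:reduce}, it suffices to show that $I$ is a quasi-isomorphism.

\emph{The case $A=\R$.} Consider the spectral sequence \ref{C1} of $T_\bullet$. Its $q$th row is the $\cE$-module $F^q(n)=H^q(T_n)$.

Suppose that $n\le k$. Then $F^q(n)=H^q(D(\A^n,W))$ by Lemma \ref{lem:model}, compatibly with $e_n$. By Lemma \ref{lem:factor}, $e_n=0$ on $F^q(n)$ for $q>0$. On $F^0(n)$ we have $e_n=IJ$ and $JI=\id$.

Suppose that $n>k$. The operator $e_n$ is induced by maps of complexes that are natural in $p$, by the last sentence of \ref{C2}. So it acts on the spectral sequence
\[
H^r(B_{n,p})\Rightarrow H^{p+r}(T_n).
\]
Each $B_{n,p}$ is a disjoint union of presheaves $D(\A^n,V_0)\times Y$ with $\dim V_0<n$. By Lemma \ref{lem:factor}, $e_n$ is zero on the first page. It follows that $e_n^{q+1}=0$ on $F^q(n)$.

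For $q>0$, the cochain map $e$ is thus nilpotent on $F^q$. It also induces the identity on cohomology, by Lemma \ref{lem:homotopy}. So $F^q$ is acyclic.

On $F^0$, the map $e$ is an idempotent whose image is the subcomplex $I(\Del^k\R(W))$, and $I$ is injective. Since $e$ induces the identity on cohomology, $I\colon\Del^k\R(W)\to F^0$ is a quasi-isomorphism. The second page of the spectral sequence is concentrated in the row $q=0$, and \eqref{eq:I} is a quasi-isomorphism.

\emph{The case of discrete $A$.} Scaling in $W$ gives a homotopy $\R\times\Sk_kW\to\Sk_kW$ from the identity to a map that factors through $\Sk_k\pt$. The latter is objectwise contractible, because $\mathcal C_k(U)$ has the terminal object $\R^0$. Hence $R\Gamma(\Sk_kW,A)\simeq A=\Del^kA(W)$.

\emph{The general case.} Write the identity component as $A^0=\mathfrak a/L$ with $L$ discrete. The sequences
\[
0\to L\to\mathfrak a\to A^0\to0,\qquad0\to A^0\to A\to\pi_0A\to0
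\]
are exact as presheaves on $\Cart$. Both sides of \eqref{eq:I} turn them into long exact sequences, and the five lemma finishes the proof.
\end{proof}

\subsection{Diffeological Spaces and Generalized Cohomology}

The de Rham theorem fails for diffeological spaces, for instance for irrational tori \cite{IZ}. The projector shows that the failure is due entirely to cochains that are not smooth. For a diffeological space $X$, let $C^n_\infty(X)$ be the space of smooth real functions on $D(\A^n,X)$.

\begin{corollary}
For every diffeological space $X$, integration $\Omega^*(X)\to C^*_\infty(X)$ is a chain homotopy equivalence.
\end{corollary}

\begin{proof}
For $X=W$ Cartesian, Lemmas \ref{lem:homotopy} and \ref{lem:factor} give $JI=\id$ and $1-IJ=hb+bh$. The operators $I$, $e=IJ$ and $h$ are natural in $W$. Since $I$ is injective, $J$ is a cochain map and is natural too. For general $X$, both complexes are the limits of their values on the plots $W\to X$, so the identities persist.
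\end{proof}

Let $E$ be an $\Omega$-spectrum whose vector spaces $V_p=\pi_pE_n\otimes\R$ are finite-dimensional, and fix a real character $E_n\to\prod_{p\ge0}K(V_p^\delta,p)$. The differential $E$-cohomology of Hopkins--Singer \cite{HS,BNV} is represented in degree $n$ by
\[
\hat E_n=E_n\times_{\prod_pK(V_p^\delta,p)}\prod_p\Omega^p_\cl\otimes V_p .
\]

\begin{corollary}
The space $\Map(X,\hat E_n)$ is the space of maps $X\to E_n$ equipped, for each $p\ge1$, with a null-homotopy of the induced map $\Sk_{p-1}X\to K(V_p,p)$. Here $V_p$ is regarded as a Lie group.
\end{corollary}

\begin{proof}
By the Poincar\'e lemma, $\Omega^p_\cl\otimes V_p$ is the fibre of $K(V_p^\delta,p)\to K(\Del^{p-1}V_p,p)$. Apply Theorem \ref{thm:main} to the homomorphism $V_p^\delta\to V_p$.
\end{proof}

\subsection{Comparison with Skeletal Diffeologies}

An $n$-simplex of Scalbi's $\M_k(U)$ is a smooth map $\tau\colon U\times\A^n\to M$ that, locally on $\A^n$, has the form $\gamma(u,\phi(x))$, with $\phi$ taking values in an open set of dimension at most $k$. The factorization is not part of the data, and $\phi$ does not depend on $u$. The second feature creates extra classes. We build one from the entropy cocycle of Cathelineau and Kontsevich \cite{Cat,Kon}.

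\begin{proposition}\label{prop:entropy}
For $M=\R$ we have $H^2_\infty(\M_1,U(1))\ne0$, whereas $H^2_\infty(M,\Del^1U(1))=0$.
\end{proposition}

\begin{proof}
The second group vanishes because $M$ is Cartesian and $\Del^1$ has no term of degree $2$. Scaling contracts $\M_1$, so $H^2_\infty(\M_1,\Z)=0$. It therefore suffices to find a nonzero class in $H^2_\infty(\M_1,\cO)$.

Let $\eta(v)=v\log|v|$. This function is continuous and odd, and $\eta(vw)=\eta(v)w+v\eta(w)$. For a $1$-simplex $\sigma$ put
\[
c(\sigma)(u)=\int_0^1\eta(\partial_t\sigma(u,t))\,dt.
\]
We claim that $bc(\tau)$ is a smooth function of $u$ for every $2$-simplex $\tau$.

The value of $c$ on an affinely parametrized segment changes sign under reversal. By the product rule for $\eta$, it is additive under subdivision up to smooth functions of $u$. So it suffices to treat a small triangle on which $\tau=\gamma(u,\phi(x))$. Along its edges the integrand is
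\[
\eta(\gamma'(u,\phi))\,\dot\phi+\gamma'(u,\phi)\,\eta(\dot\phi).
\]
The first term integrates to zero around the triangle. The integral of the second is smooth in $u$. This proves the claim.

Thus $bc$ is a cocycle in $\Hom((\M_1)_\bullet,\cO)$. Since $H^1_\infty((\M_1)_0,\cO)=H^1(\R,\cO)=0$, the second cohomology of this complex injects into $H^2_\infty(\M_1,\cO)$, by \ref{C1}.

Suppose that $bc=bc'$ with $c'$ smooth. The simplicial set $\M_1(\pt)$ is the smooth singular complex of $\R$, so $c-c'$ is a coboundary there and vanishes on loops. Hence $c$ is smooth on the vector space of loops. It is also homogeneous of degree one on that space, so it is linear.

Let $\beta_1,\beta_2,\beta_3$ be disjointly supported translates in $[0,1]$ of a bump function $\beta\ge0$. On the loops with derivatives $\beta_1-\beta_3$ and $\beta_2-\beta_3$, the value of $c$ is $0$. On their sum it is $-2\log2\int\beta\ne0$. This is a contradiction.
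\end{proof}

\section{Non-Abelian Differential Cohomology}\label{sec:nonab}

We now pass to non-abelian coefficients. We first explain why several skeleta have to be used at once.

\begin{remark}\label{rem:nogo}
Let $\mathbb P$ be any simplicial presheaf such that $\Map(\mathbb P,K(U(1),2))$ is the $2$-groupoid of gerbes with connection and curving on $M$. Taking loops at the trivial gerbe shows that $\Map(\mathbb P,K(U(1),1))$ is the groupoid of \emph{flat} line bundles. So already for the coefficient $K(U(1),1)\times K(U(1),2)$, a single refinement of the space forces fake flatness.
\end{remark}

\subsection{Transport along the 1-Skeleton}

The lowest layer is the classical holonomy theorem \cite{Bar,CP,SW1}, which we verify in our model. Let $\bB G$ be the stack of principal $G$-bundles.

\begin{proposition}\label{prop:barrett}
For every Lie group $G$, parallel transport induces a natural weak equivalence $\Map(X,\bB_\nabla G)\simeq\Map(\Sk_1X,\bB G)$.
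\end{proposition}

\begin{proof}
By \eqref{eq:reduce} we may take $X=W$ Cartesian. By Lemma \ref{lem:model}, $\Map(\Sk_1W,\bB G)$ is the groupoid of descent data on $T_\bullet$, where $T_0\simeq W$ and $T_1\simeq D(\A^1,W)$. Bundles on $W$ are trivial. So an object is a smooth map $g\colon D(\A^1,W)\to G$ satisfying
\[
g(d_1\tau)=g(d_0\tau)\,g(d_2\tau)
\]
for all triangles $\tau=\gamma\circ\phi$ with $\gamma\colon\R\to W$ and $\phi\colon\A^2\to\R$. A morphism is a smooth map $W\to G$ intertwining two such maps. The parallel transport of a connection satisfies the identity.

Conversely, let $g$ be given. Constant paths are sent to $1$. Since $C^\infty(\A^\bullet)$ is a contractible Kan complex, $g(\gamma\circ\phi)$ depends on $\phi\colon\A^1\to\R$ only through $s=\phi(0)$ and $t=\phi(1)$. Call it $g_\gamma(s,t)$. Then $g_\gamma(r,t)=g_\gamma(s,t)g_\gamma(r,s)$. Define a $\mathfrak g$-valued $1$-form by
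\[
\alpha_x(v)=-\partial_\varepsilon|_{\varepsilon=0}\;g(y\mapsto x+\varepsilon yv).
\]
We have $\gamma(t+\varepsilon y)=\gamma(t)+\varepsilon y\gamma'(t)+\varepsilon^2\rho(\varepsilon,y)$ with $\rho$ smooth. Treating $\varepsilon^2$ as an independent parameter, as in Lemma \ref{lem:factor}, gives
\[
\partial_\varepsilon|_{\varepsilon=0}\,g_\gamma(t,t+\varepsilon)=-\alpha(\gamma'(t)).
\]
So $g$ is the parallel transport of $\alpha$, and $\alpha$ is unique. A map $W\to G$ intertwines two transports exactly when it is a gauge transformation between the forms.
\end{proof}

\subsection{Skeletal Extensions}

\begin{definition}
Let $\cF$ be a stack and let $\kappa\colon\Sk_k\cF\to K(A,k+1)$ be a map. The \textbf{skeletal extension} $\cF[\kappa]$ assigns to $W$ the space of fields $W\to\cF$ together with a null-homotopy of the composite
\[
\Sk_kW\longrightarrow\Sk_k\cF\xrightarrow{\ \kappa\ }K(A,k+1).
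\]
\end{definition}

\begin{theorem}\label{thm:ext}
The presheaf $\cF[\kappa]$ is a stack, and maps into it from any $X$ have the same description as maps from $W$. The assignment $\kappa\mapsto\cF[\kappa]$ is a bijection from $H^{k+1}_\infty(\Sk_k\cF,A)$ to the set of equivalence classes of principal $B^k_\nabla A$-bundles over $\cF$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $\kappa$ corresponds to a map $\cF\to K(\Del^kA,k+1)$. By the naturality in that theorem, $\cF[\kappa]$ is the fibre of this map. This gives the first two claims. The complex $\Del^kA$ has no term of degree $k+1$, so $K(\Del^kA,k+1)$ is connected. It is therefore the delooping of $B^k_\nabla A$, and \ref{S1} applies.
\end{proof}

So every theory built from $\bB_\nabla G$ by a tower of such principal bundles is a theory of transport along skeleta, with plain Lie groups as coefficients. We show next that for the standard theories the classes $\kappa$ are dictated by topology.

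\subsection{Skeletal Postnikov Towers}

We recall the definition of Fiorenza--Sati--Schreiber \cite{FSS}. For a real Sullivan algebra $\Lambda$, let
\[
\Omega_\Lambda(U)=\Hom_{\mathrm{cdga}}(\Lambda,\Omega^*(U))
\]
be the sheaf of flat forms. A \textbf{Sullivan model} of a space $Z$ is such an algebra together with a map $Z\to\Pi\Omega_\Lambda$ that induces an isomorphism $H^*(\Lambda)\cong H^*(Z;\R)$. \textbf{Differential $Z$-cohomology} is represented by the stack
\[
\hat Z=Z\times_{\Pi\Omega_\Lambda}\Omega_\Lambda .
\]

A stack $\cF$ with $\Lambda=\Omega^*(\cF)$ has a tautological map $\cF\to\Omega_\Lambda$. If $\Lambda$ is a Sullivan algebra and the de Rham map of $\cF$ is an isomorphism, this makes $\Lambda$ a model of $Z=\Pi\cF$ and gives a map $\cF\to\hat Z$. For $\cF=\bB_\nabla G$ this is the differential Chern--Weil map.

\begin{theorem}\label{thm:tower}
Let $G$ be a compact connected Lie group. Let $Z_r\to\dots\to Z_0=BG$ be a tower of principal fibrations with fibres $K(\pi_j,n_j)$, where $\pi_j$ is cyclic and $n_j\ge2$. Denote its $k$-invariants by $c_j\in H^{n_j+1}(Z_{j-1};\pi_j)$. There is a tower of skeletal extensions
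\[
\cF_0(W)=\Map(\Sk_1W,\bB G),\qquad\cF_j=\cF_{j-1}[\kappa_j],
\]
with $\Pi\cF_j\simeq Z_j$, whose classes are determined as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $\pi_j$ is finite, $\kappa_j$ is the class in $H^{n_j+1}_\infty(\Sk_{n_j}\cF_{j-1},\pi_j)$ corresponding to $c_j$.
\item If $\pi_j=\Z$, then $c_j$ is the Bockstein of some class in $H^{n_j}_\infty(\Sk_{n_j}\cF_{j-1},U(1))$. All such classes have the same restriction to $\Sk_{n_j-1}\cF_{j-1}$, and $\kappa_j$ is this restriction.
\end{enumerate}
Moreover, $\Lambda_j=\Omega^*(\cF_j)$ is a Sullivan model of $Z_j$, and
\begin{equation}\label{eq:FSS}
\cF_j\simeq\bB_\nabla G\times_{\hat Z_0}\hat Z_j .
\end{equation}
In particular $\cF_j\simeq\hat Z_j$ when $G$ is trivial.
\end{theorem}

\begin{remark}
In (1) and (2) we use Theorem \ref{thm:main} for discrete $\pi$, which identifies $H^*_\infty(\Sk_k\cF,\pi)$ with $H^*(\Pi\cF;\pi)$. The recipe for $\cF_j$ mentions only skeleta, Lie groups and the classes $c_j$. The Sullivan model, and with it the Bianchi identities, are part of the conclusion.
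\end{remark}

\begin{proof}
For $j=0$ the claims are Proposition \ref{prop:barrett} and \ref{S3}. Assume them for $\cF=\cF_{j-1}$. Write $n=n_j$, $Z=Z_{j-1}$ and $\Lambda=\Lambda_{j-1}$, and use primes for the objects at stage $j$. To obtain \eqref{eq:FSS} it is enough to show that $\cF'\simeq\cF\times_{\hat Z}\hat Z'$.

Suppose first that $\pi_j$ is finite. Then $\cF'=\cF\times_ZZ'$, and $\Pi\cF'\simeq Z'$ by \ref{S1}. The fibre $K(\pi_j,n)$ is connected and has trivial real cohomology. So $\Lambda'=\Lambda$ is a model of $Z'$, and $\hat Z'=\hat Z\times_ZZ'$. This proves the claims.

Now let $\pi_j=\Z$, and put $\cK=B^n_\nabla U(1)$.

\emph{Step 1: the class $\kappa_j$.} By Theorem \ref{thm:main}, a class in $H^n_\infty(\Sk_n\cF,U(1))$ is a homotopy class of maps $\chi\colon\cF\to\cK$. Its Bockstein is the characteristic class of $\chi$. Its restriction to $\Sk_{n-1}\cF$ is the image of $\chi$ under the second map of the fibre sequence
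\begin{equation}\label{eq:fib}
\Omega^n\xrightarrow{\ \iota\ }\cK\longrightarrow K(\Del^{n-1}U(1),n).
\end{equation}
The de Rham map of $\cF$ is an isomorphism, so the real image of $c_j$ is represented by a closed form on $\cF$. By \eqref{eq:MV}, there is a $\chi$ with characteristic class $c_j$.

The difference of two choices has trivial characteristic class, so its curvature is $d\zeta$ for some $\zeta\in\Omega^n(\cF)$. After subtracting $\iota(\zeta)$, the difference comes from $H^n(Z;\R)$, and hence from a closed form on $\cF$. So the difference lies in the image of $\iota$. By \eqref{eq:fib} it vanishes on $\Sk_{n-1}\cF$. This proves (2).

\emph{Step 2: the shape.} Fix $\chi$, and let $\omega\in\Lambda^{n+1}$ be its curvature. By \eqref{eq:fib},
\begin{equation}\label{eq:square}
\cF'\simeq\cF\times_\cK\Omega^n .
\end{equation}
The projection to $\Omega^n$ is an $n$-form $\xi$ on $\cF'$ with $d\xi=\omega$. The map $\iota$ is a principal $B^{n-1}_\nabla U(1)$-bundle. By \ref{S1} and \ref{S2}, $\Pi\cF'$ is the fibre of $c_j\colon Z\to K(\Z,n+1)$, which is $Z'$.

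\emph{Step 3: the forms.} Over a plot $U\to\cF$ the bundle $\cF'$ is trivial, so $U\times_\cF\cF'\simeq U\times B^{n-1}_\nabla U(1)$. Since $n\ge2$, the curvature identifies the presheaf of components of $B^{n-1}_\nabla U(1)$ with $\Omega^n_\cl$. Up to sign, $\xi$ is this curvature plus a form pulled back from $U$. Lemma \ref{lem:natural} then gives
\[
\Omega^*(U\times_\cF\cF')=\Omega^*(U)\otimes\R[\xi],
\]
where $\R[\xi]$ is the free graded-commutative algebra on $\xi$. Taking the limit over all plots yields
\[
\Lambda'=\Lambda\otimes\R[\xi],\qquad d\xi=\omega .
\]
The form $\omega$ represents $c_j$, and $\xi$ restricts to a generator of $H^n(K(\Z,n);\R)$ on the fibre. By the Hirsch lemma \cite{GM}, $\Lambda'$ is a Sullivan model of $Z'$.

\emph{Step 4: the comparison.} By Step 3,
\[
\Omega_{\Lambda'}=\Omega_\Lambda\times_{\Omega^{n+1}_\cl}\Omega^n .
\]
The tautological maps and the curvature give a map from the square \eqref{eq:square} to this square. Each of the two squares is the pullback of a principal bundle, so both remain cartesian after applying $\Pi$. Fibre products commute with one another, and hence
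\[
\hat Z'\simeq\hat Z\times_{\hat\cK}\Omega^n,\qquad\hat\cK=\Pi\cK\times_{\Pi\Omega^{n+1}_\cl}\Omega^{n+1}_\cl .
\]
By \ref{S2}, the map $\cK\to\hat\cK$ is an equivalence. Comparing with \eqref{eq:square} gives $\cF'\simeq\cF\times_{\hat Z}\hat Z'$.
\end{proof}

\begin{remark}
Every simply connected space of finite type has a Postnikov tower that can be refined to have cyclic layers. For such a tower, with $G$ trivial, each $\omega$ is decomposable for degree reasons. So $\Lambda_j$ is the minimal model, which is the one used in \cite{FSS}. On a manifold of dimension $m$, the layers with $n_j>m+1$ do not change the set of isomorphism classes of fields. Finite towers therefore suffice.
\end{remark}

\begin{example}
Let $G=\mathrm{Spin}(d)$ with $d\ge5$, and let $Z_1=B\mathrm{String}(d)$, so that $c_1=\frac12p_1$ and $n_1=3$. A field of $\cF_1$ on $M$ is a map $\Sk_1M\to\bB G$ together with a trivialization of $\kappa_1$ on $\Sk_2M$.

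By \eqref{eq:square}, this is the same as a spin bundle with connection, a $3$-form $\xi$, and an isomorphism from the Chern--Simons $2$-gerbe to the trivial $2$-gerbe with $3$-form $\xi$. These are the geometric string structures of \cite{Wal1}. Locally every spin connection occurs, so no fake-flatness condition is present. A further stage, with $c_2=\frac16p_2$ trivialized on $\Sk_6M$, gives fivebrane connections.
\end{example}

\begin{example}
The Postnikov tower of $S^4$ has two infinite cyclic layers, in degrees $4$ and $7$. They contribute trivializations on $\Sk_3M$ and on $\Sk_6M$. The resulting forms $G_4$ and $G_7$ satisfy $dG_4=0$ and, after rescaling, $dG_7=-\frac12G_4\wedge G_4$. This is differential cohomotopy, the model for the $C$-field proposed in \cite{FSS}.
\end{example}

\section{Outlook}

Theorem \ref{thm:tower} treats principal fibrations. It leaves open the theories in which a connected group acts nontrivially on a higher layer. The twisting bundle is then defined on $\Sk_1M$, but it does not extend over $\Sk_2M$ unless it is flat.

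We have also not determined the cohomology of Scalbi's presheaves above degree $k$, beyond Proposition \ref{prop:entropy}. Nor have we addressed his conjecture on $\M_{1,2}$, which concerns fake-flat connections.

Finally, one may ask for a version of Theorem \ref{thm:main} with holomorphic parameter spaces. It would describe the Hodge filtration of a complex manifold, and its analytic Deligne cohomology, in terms of skeleta. The proof of Lemma \ref{lem:factor} uses that Taylor polynomials of simplices stay inside the target, so it would have to be localized.

\appendix
\section{Natural Forms}

The following lemma adapts the computations of Freed--Hopkins \cite{FH} and Navarro--Sancho \cite{NS}. We include a proof because we need the factor $U$.

\begin{lemma}\label{lem:natural}
Let $n\ge2$ and $U\in\Cart$, and let $\xi$ be the tautological $n$-form on $\Omega^n_\cl$. Then
\[
\Omega^*(U\times\Omega^n_\cl)=\Omega^*(U)\otimes\R[\xi].
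\]
\end{lemma}

\begin{proof}
A $q$-form $\psi$ on $U\times\Omega^n_\cl$ assigns naturally a $q$-form on $W$ to each pair consisting of a map $g\colon W\to U$ and a closed $n$-form on $W$. By naturality and the Poincar\'e lemma, $\psi$ is determined by the function
\[
c(g,\beta)=\psi(g,d\beta)_0(\epsilon_1,\dots,\epsilon_q),\qquad g\colon\R^q\to U,\quad\beta\in\Omega^{n-1}(\R^q).
\]
A family of pairs $(g,\beta)$ parametrized by $P$ is the restriction to the slices of a single pair on $P\times\R^q$. Hence $c$ is smooth on such families. For every linear endomorphism $L$ of $\R^q$ we have
\[
c(g\circ L,L^*\beta)=\det L\cdot c(g,\beta).
\]

Take $L=\mathrm{diag}(t_1,\dots,t_q)$ and apply $\partial_{t_1}\cdots\partial_{t_q}|_{t=0}$. As in Lemma \ref{lem:factor}, the terms of $g\circ L$ and $L^*\beta$ that are divisible by some $t_i^2$ can be discarded. At $t=0$ we have $L^*\beta=0$, since $n\ge2$. The chain rule now expresses $c$ as a linear combination of products of the factors
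\[
\partial_Sg^a(0)\quad(S\ne\emptyset),\qquad\partial_S\beta_I(0)\quad(S\cap I=\emptyset).
\]
Each index $1,\dots,q$ occurs exactly once in each product, and the coefficients are smooth functions of $g(0)$.

Next, average with signs over the permutation matrices $L$. This leaves $c$ unchanged and kills every product containing a factor with $|S|\ge2$. The remaining products become wedge products of the $dg^a$, $\beta$ and $d\beta$. Adding a constant form to $\beta$ does not change $c$, so we may assume that $\beta$ vanishes at $0$. Therefore $\psi=\sum_l\psi_l\wedge\xi^l$ with $\psi_l\in\Omega^*(U)$.

For uniqueness, take $W=U\times(\R^n)^N$ with $N$ large, and let the closed form be the sum of the volume forms of the $N$ factors. Its powers up to the $N$th are nonzero if $n$ is even. If $n$ is odd, only $l\le1$ occurs. In both cases $\psi$ determines the $\psi_l$.
\end{proof}

\begin{thebibliography}{BMNS}\small
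\bibitem[Bar]{Bar} J. W. Barrett, \emph{Holonomy and path structures in general relativity and Yang--Mills theory}, Int. J. Theor. Phys. 30 (1991).
\bibitem[Bun]{Bun} S. Bunk, \emph{Principal $\infty$-bundles and smooth string group models}, Math. Ann. 387 (2023).
\bibitem[BMNS]{BMNS} S. Bunk, L. M\"uller, J. Nuiten, R. J. Szabo, \emph{Symmetries and higher-form connections in derived differential geometry}, arXiv:2602.03441.
\bibitem[BNV]{BNV} U. Bunke, T. Nikolaus, M. V\"olkl, \emph{Differential cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. 11 (2016).
\bibitem[CP]{CP} A. Caetano, R. F. Picken, \emph{An axiomatic definition of holonomy}, Int. J. Math. 5 (1994).
\bibitem[Cat]{Cat} J.-L. Cathelineau, \emph{Sur l'homologie de $SL_2$ \`a coefficients dans l'action adjointe}, Math. Scand. 63 (1988).
\bibitem[Dug]{Dug} D. Dugger, \emph{Universal homotopy theories}, Adv. Math. 164 (2001).
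\bibitem[FP]{FP} J. Faria Martins, R. Picken, \emph{The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional holonomy based on a 2-crossed module}, Differential Geom. Appl. 29 (2011).
\bibitem[FL]{FL} Y. F\'elix, R. Lavendhomme, \emph{On de Rham's theorem in synthetic differential geometry}, J. Pure Appl. Algebra 69 (1990).
\bibitem[FSS]{FSS} D. Fiorenza, H. Sati, U. Schreiber, \emph{The Character Map in Non-abelian Cohomology}, World Scientific, 2023.
\bibitem[FH]{FH} D. S. Freed, M. J. Hopkins, \emph{Chern--Weil forms and abstract homotopy theory}, Bull. Amer. Math. Soc. 50 (2013).
\bibitem[Gaj]{Gaj} P. Gajer, \emph{Higher holonomies, geometric loop groups and smooth Deligne cohomology}, in Advances in Geometry, Progr. Math. 172, 1999.
\bibitem[Gas]{Gas} A. Gastel, \emph{Canonical gauges in higher gauge theory}, arXiv:1810.06278.
\bibitem[GP]{GP} D. Grady, D. Pavlov, \emph{Extended field theories are local and have classifying spaces}, arXiv:2011.01208.
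\bibitem[GM]{GM} P. Griffiths, J. Morgan, \emph{Rational Homotopy Theory and Differential Forms}, 2nd ed., Birkh\"auser, 2013.
\bibitem[HS]{HS} M. J. Hopkins, I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. 70 (2005).
\bibitem[IZ]{IZ} P. Iglesias-Zemmour, \emph{Diffeology}, Amer. Math. Soc., 2013.
\bibitem[Kap]{Kap} M. Kapranov, \emph{Membranes and higher groupoids}, arXiv:1502.06166.
\bibitem[KS]{KS} H. Kim, C. Saemann, \emph{Adjusted parallel transport for higher gauge theories}, arXiv:1911.06390.
\bibitem[Kon]{Kon} M. Kontsevich, \emph{The $1\frac12$-logarithm}, Compositio Math. 130 (2002).
\bibitem[LM]{LM} D. Li-Bland, E. Meinrenken, \emph{On the van Est homomorphism for Lie groupoids}, Enseign. Math. 61 (2015).
\bibitem[MP]{MP} M. Mackaay, R. Picken, \emph{Holonomy and parallel transport for abelian gerbes}, Adv. Math. 170 (2002).
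\bibitem[NS]{NS} J. Navarro, J. B. Sancho, \emph{Natural operations on differential forms}, Differential Geom. Appl. 38 (2015).
\bibitem[NSS]{NSS} T. Nikolaus, U. Schreiber, D. Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10 (2015).
\bibitem[RSW]{RSW} D. Rist, C. Saemann, M. Wolf, \emph{Explicit non-abelian gerbes with connections}, arXiv:2203.00092.
\bibitem[SS]{SS} H. Sati, U. Schreiber, \emph{Higher gauge theory via differential nonabelian cohomology}, arXiv:2606.12534.
\bibitem[Sca]{Sca} N. T. Scalbi, \emph{Differential Cohomology as Diffeological Homotopy Theory}, PhD thesis, Instituto Superior T\'ecnico, 2024, arXiv:2408.02593.
\bibitem[SW1]{SW1} U. Schreiber, K. Waldorf, \emph{Parallel transport and functors}, J. Homotopy Relat. Struct. 4 (2009).
\bibitem[SW2]{SW2} U. Schreiber, K. Waldorf, \emph{Connections on non-abelian gerbes and their holonomy}, arXiv:0808.1923.
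\bibitem[ST]{ST} S. Stolz, P. Teichner, \emph{What is an elliptic object?}, in Topology, Geometry and Quantum Field Theory, Cambridge Univ. Press, 2004.
\bibitem[Wal1]{Wal1} K. Waldorf, \emph{String connections and Chern--Simons theory}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Wal2]{Wal2} K. Waldorf, \emph{Adjusted connections on non-abelian bundle gerbes}, arXiv:2604.24513.
\end{thebibliography}

\end{document}
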